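\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\Z{\mathbb{Z}}
\newcommand\st[1]{\textsf{#1}}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{example}{Example}

\title{Every Two-Dimensional Subshift of Finite Type Is Self-Stabilising, Even under Random Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cellular automaton stabilises a subshift of finite type $X$ if it fixes every point of $X$ and brings damaged points back into $X$. Such automata were known for particular families of constraints, the case of $3$-colourings was left open, and tolerance to random damage was derived from fast repair. We show that every two-dimensional subshift of finite type is stabilised by a cellular automaton that repairs any damage of diameter $n$ in time $2^{O(n)}$. The same automaton converges almost surely to a valid configuration when started from a valid configuration damaged by noise of small density. We also show that proper $3$-colourings can be stabilised in polynomial time in every dimension $d\geq2$. The construction confines an unreliable search to zones whose growth is slow for geometric reasons, whatever is computed inside them.
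\end{abstract}

\section{Introduction and Formal Setting}

A system is self-stabilising if it returns by itself to a legal state after a fault \cite{dijkstra}. For cellular automata (CA for short), the classical example is Toom's rule, which erases finite islands in a uniform background \cite{toom}. When the legal states are the tilings allowed by some local constraints, the task is harder. Violated constraints are visible, but a damaged region can also contain large parts that look correct. A cell knows neither the original tiling nor the extent of the damage, and any memory used for the repair can be corrupted too.

Fat\`es, Marcovici and Taati \cite{FMT} made a systematic study of this problem. They stabilise several families of tilings in linear or quadratic time, among them $k$-colourings for $k\neq3$ and North-East deterministic tilings. They give constraints for which stabilisation is inherently hard, and they show that linear-time repair of finite damage implies tolerance to random damage of low density. They leave the case of $3$-colourings open. To our knowledge it has also remained open whether an arbitrary two-dimensional subshift of finite type (SFT) can be stabilised, in particular from random damage.

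We answer both questions positively. Every two-dimensional SFT is stabilised in time $2^{O(n)}$ by a CA that also tolerates random noise (Corollary~\ref{cor:plane}), and $3$-colourings are stabilised in polynomial time (Corollary~\ref{cor:colour}). Tolerance to noise therefore needs no assumption on the constraints. The usual argument needs fast repair because large damaged regions may invade their surroundings at the speed of light while small ones are being mended. We allow the repair to be slow, and make the invasion equally slow.

The key idea comes from the work of Ollinger and Theyssier on convergent CA \cite{OT}. In their shrinking zone construction, and in their convergent CA with an uncomputable limit, a computation lives in a zone that is swept back and forth and whose boundary moves only at the end of a sweep. Convergence is proved from the geometry of the sweeps, independently of the computation. We use the same separation with zones that expand, each unit of expansion being paid for by many sweeps. Our other borrowed tools are the three-phase wave protocol of \cite{BDPV}, the principle of two-phase commit \cite{gray}, and the decomposition of noise into islands \cite{gacs,DRS}, which is also used in \cite{FMT}. Repairing clusters of errors scale by scale is the principle of the decoder of \cite{BH}, which is a global algorithm.

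\paragraph{Organization of the paper.}
Section~\ref{sec:defs} defines stabilisation and gives examples. Section~\ref{sec:rays} builds one-dimensional zones that grow slowly, and Section~\ref{sec:automaton} assembles them into the repair automaton. Sections~\ref{sec:finite} and~\ref{sec:noise} treat finite and random damage. Section~\ref{sec:recap} lists the results and what remains open.

\paragraph{Formal setting.}
Cells are the points of $\Z^d$, with $d\geq2$. Distances are taken in the maximum norm unless stated otherwise, and $U^{+r}$ is the set of cells at distance at most $r$ from $U$. A \emph{box} is a product of $d$ finite intervals. The \emph{upper} and \emph{lower neighbours} of $z$ are the cells $z+e_i$ and $z-e_i$. An \emph{edge} is a pair of neighbours, and connectedness refers to edges.

A CA on a finite alphabet $Q$ is a map $F:Q^{\Z^d}\to Q^{\Z^d}$ given by one local rule of finite radius, applied at all cells simultaneously. An SFT $X\subseteq\Sigma^{\Z^d}$ is the set of configurations that avoid finitely many finite patterns. It is a \emph{nearest-neighbour} SFT if it is defined by a set of allowed pairs of symbols for each direction $e_i$. An edge that carries a pair which is not allowed is \emph{violated}.

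\section{Main Definitions, with Examples}
\label{sec:defs}

Let $X\subseteq\Sigma^{\Z^d}$ be an SFT and let $F$ be a CA on an alphabet $Q\supseteq\Sigma$ with $F(x)=x$ for all $x\in X$. A \emph{$U$-perturbation} of $x\in X$ is a configuration of $Q^{\Z^d}$ that agrees with $x$ outside $U$. As in \cite{FMT}, the extra symbols may occur in the perturbation. An \emph{$\varepsilon$-noise} is a random set $E\subseteq\Z^d$ such that $\Pr(A\subseteq E)\leq\varepsilon^{|A|}$ for every finite set $A$. Independent errors of probability $\varepsilon$ are an example.

\begin{definition}
$F$ \emph{stabilises $X$ in time $T$} if $F^{T(n)}(y)\in X$ whenever $y$ is a $U$-perturbation of a point of $X$ and $U$ is a cube of side $n$.

$F$ \emph{stabilises $X$ from noise} if there are $\varepsilon_0,C>0$ such that, for every $\varepsilon<\varepsilon_0$, every $\varepsilon$-noise $E$ and every $x\in X$:
\begin{itemize}
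\item almost surely, the orbit of every $E$-perturbation of $x$ converges cell by cell to a point of $X$;
\item for each cell $z$, with probability at least $1-C\varepsilon$, the cell $z$ keeps the state $x_z$ forever in all these orbits.
\end{itemize}
\end{definition}

\begin{definition}
$F$ has \emph{spread} $\sigma$, a non-decreasing function, if for every $x\in X$, every $U\subseteq\Z^d$ and every $U$-perturbation $y$ of $x$, the configuration $F^t(y)$ is a $U^{+\sigma(t)}$-perturbation of $x$.
\end{definition}

Our automaton will call a sequential algorithm that fills holes.

\begin{definition}
A nearest-neighbour SFT $X$ is \emph{patchable in time $S$} if some Turing machine solves the following task in time $S(\ell)$ and space $O(|B|)$. The input is a box $B$ of largest side $\ell$ and the restriction to $B^{+1}\setminus B$ of some $x\in X$. The output is a pattern on $B$ which, completed by $x$ outside $B$, gives a point of $X$.
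\end{definition}

\begin{example}
\label{ex:plane}
Every nearest-neighbour SFT on $\Z^2$ is patchable in time $2^{O(\ell)}$. Cut the box by a middle line across its longer side and enumerate the patterns on this line. For each one, check the edges inside the line and those that leave the box from it, then fill the two halves recursively. The recursion has depth $O(\log\ell)$, and along any branch the lengths of the lines add up to $O(\ell)$. This gives the time bound. Tentative symbols are stored in place, and the stack takes $O(\log^2\ell)$ bits.
\end{example}

\begin{example}
\label{ex:colour}
The proper $3$-colourings of $\Z^d$ are patchable in polynomial time. Take the colours in $\Z/3\Z$ and lift the colour difference along each edge to $\pm1$. Around a unit square these lifts add up to a multiple of $3$ in $\{0,\pm2,\pm4\}$, hence to $0$. So $x$ is the reduction modulo $3$ of a function $h:\Z^d\to\Z$ that changes by exactly $1$ along each edge. On the connected set $B^{+1}\setminus B$, the input determines $h$ up to a multiple of $3$. Put
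\[g(z)=\min\{h(p)+\|z-p\|_1 : p\in B^{+1}\setminus B\}.\]
Then $g=h$ on $B^{+1}\setminus B$. Along an edge, $g$ changes by at most $1$ and changes parity, so it changes by exactly $1$. Hence $g\bmod3$ is a valid filling. Each of its values can be computed in logarithmic space.
\end{example}

The restriction to nearest-neighbour constraints is harmless.

\begin{lemma}
\label{lem:recode}
Every SFT $X$ has a recoding as a nearest-neighbour SFT $X'$ of the same dimension with the following property. If $X'$ is stabilised in time $2^{O(n)}$ with spread $O(\log(t+2))$, then so is $X$.
\end{lemma}
\begin{proof}
Let $\beta(x)_z$ be the pattern of $x$ on the cube of radius $r$ around $z$. For $r$ large, $X'=\beta(X)$ is a nearest-neighbour SFT over the alphabet $\Sigma'$ of such patterns. Let $F'$, on $Q'\supseteq\Sigma'$, stabilise it. Take $Q=\Sigma\times(Q'\cup\{\bot\})$, and identify $\Sigma$ with $\Sigma\times\{\bot\}$.

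We define two local maps. For $y=(y^1,y^2)\in Q^{\Z^d}$, let $\pi(y)_z$ be $y^2_z$ if $y^2_z\neq\bot$, and $\beta(y^1)_z$ otherwise. For $y'\in Q'^{\Z^d}$, let $c_z$ be the central symbol of $y'_z$ if $y'_z\in\Sigma'$, and a fixed symbol otherwise. Let $\iota(y')_z$ be $(c_z,\bot)$ if $y'_z=\beta(c)_z$, and $(c_z,y'_z)$ otherwise.

Then $\pi\circ\iota$ is the identity, so $F=\iota\circ F'\circ\pi$ satisfies $F^t=\iota\circ F'^t\circ\pi$ for $t\geq1$. The maps $\pi$ and $\iota$ are inverse bijections between $X$ and $X'$, and each enlarges the support of a perturbation by at most $r$.
\end{proof}

\section{Slow Rays}
\label{sec:rays}

In this section the cells form a line, oriented from left to right.

\paragraph{Counters.}
A counter stores a value on a word of $m$ digits and is updated by \emph{sweeps}. A sweep is an outward pass, which reads the word from left to right, followed by an inward pass, which rewrites it from right to left. Each pass carries a finite register. We use two kinds of counters, each with a \emph{capacity} $\tau(m)$.
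\begin{itemize}
\item \emph{Exponential, $\tau(m)=b^m$.} The word is a number in base $b$, with its least significant digit on the right. The outward pass computes the conjunction of the tests ``this digit is $b-1$'', and announces \emph{full} if it holds. The inward pass adds $1$ modulo $b^m$.
\item \emph{Polynomial, $\tau(m)=(m+1)^c$.} The word consists of $c$ binary tracks. Its value is $\sum_i n_i(m+1)^{i-1}$, where $n_i$ is the number of $1$s on track $i$. The outward pass starts with the set of all tracks and removes those on which it sees a $0$. If none is removed, it announces \emph{full} and the inward pass clears all tracks. Otherwise let $i$ be the least track missing from the set. The inward pass clears the tracks below $i$ and sets to $1$ the first $0$ that it meets on track $i$, if there is one.
\end{itemize}

The following properties are immediate from these descriptions.

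\begin{fact}
\label{fact:counter}
A sweep announces full if the value is $\tau(m)-1$, and otherwise adds $1$ to the value. If the outward pass starts with an arbitrary register, the sweep still adds at most $1$, and it announces full only if the value is $\tau(m)-1$. A sweep that announces full leaves the zero word.
\end{fact}

\paragraph{The ray automaton.}
The automaton reads an external set of \emph{sources}, which may vary with time. A cell is \emph{off}, or is \emph{on} and holds a digit, a register and a phase among \st{idle}, \st{out} and \st{back}. A cell is \emph{covered} if it is on or is a source. The state of a source is ignored by its neighbours. A cell is \emph{last} if its right neighbour is off or is a source.

A source is switched off, and so is any cell whose left neighbour is not covered. The other cells change only by the following rules.
\begin{enumerate}
\item An off cell is switched on, \st{idle} and with digit zero, if its left neighbour is a source, or is in phase \st{out} and announces full.
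\item An \st{idle} cell goes \st{out} if its left neighbour is a source or is \st{out}, and if moreover it is last or its right neighbour is \st{idle}. It then performs its step of the outward pass, using the register of its left neighbour, or the initial register if this neighbour is a source.
\item An \st{out} cell goes \st{back} if it is last or its right neighbour is \st{back}. It then performs its step of the inward pass, using its own register in the first case and that of its right neighbour in the second.
\item A \st{back} cell goes \st{idle} unless its left neighbour is \st{out}.
\end{enumerate}
Rules 2--4 are the wave protocol of \cite{BDPV} on a chain.

\begin{lemma}
\label{lem:sweep}
Suppose that during $D$ steps the cells $1,\ldots,m$ remain on and are not sources, and that $m$ remains last. Each time cell $1$ goes \st{out}, it launches a sweep of these cells, which is completed before the next launch. If cell $0$ remains a source, there are at least $D/(3m)-m$ launches.
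\end{lemma}
\begin{proof}
When $z$ goes \st{out}, the cell $z+1$ is \st{idle}. Before $z$ can go \st{back}, the cell $z+1$ must go \st{out} and then \st{back}, and it cannot become \st{idle} again while $z$ is \st{out}. This gives the first claim by induction along the chain. It also shows that $N_{z+1}\leq N_z+1$, where $N_z$ is the number of times $z$ goes \st{out}.

If cell $0$ is a source, some cell changes phase at every step. Indeed, suppose that some cell is \st{out}, and let $z$ be the rightmost one. If $z$ cannot move, then $z+1$ is \st{idle}. If $z+1$ cannot move either, then $z+2$ is \st{back}, and it moves. If no cell is \st{out}, then either some \st{back} cell moves, or all cells are \st{idle} and cell $1$ moves. Hence $D\leq\sum_z(3N_z+2)\leq3m(N_1+m)$.
\end{proof}

For a given counter, let $\rho(t)=\min\{j\geq1:\tau(j)>t\}$.

\begin{lemma}
\label{lem:ray}
There is a function $\Lambda(r)=O(r^2\tau(r))$ such that the following holds from any initial state.
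\begin{enumerate}
\item If $z$ is on at time $t$, then one of the cells $z-\rho(t),\ldots,z$ was on at time $0$ or has been a source before time $t$.
\item Suppose that the set of sources is non-decreasing on $[s,s']$ and contains $z$ at time $s$. Then $z,\ldots,z+r$ are covered throughout $[s+\Lambda(r),s']$.
\item Suppose that the set of sources is non-decreasing on $[s,s']$, and that the covered cells stay in an interval of $L$ cells. Then the covered set is non-decreasing on $[s+L,s']$, and is empty there if there is no source.
\end{enumerate}
\end{lemma}
\begin{proof}
We use repeatedly that if a cell is on at some time, then its left neighbour was covered one step earlier.

(1) Let $j=\rho(t)$. Suppose that the cells $1,\ldots,j+1$ are initially off and are never sources, and that $j+1$ is first switched on at a time $t'\leq t$. Then cell $1$ is on at time $t'-j$. Let $t_0$ be the last earlier time at which it is off, so that cell $i$ is off at time $t_0+i-1$.

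Information travels at speed one, and the next state of an off cell does not depend on its right neighbour. Hence the states of the cells $i\leq j+1$ at the times in $[t_0+i-1,\,t'-j+i-1]$ depend only on the behaviour of cell $0$ during $[t_0,t'-j)$. We may therefore assume that all these cells are off at time $t_0$ and that none is switched off afterwards.

They are then switched on one at a time, \st{idle} and with digit zero. All their later changes belong to sweeps launched by cell $1$, with an arbitrary initial register. By Fact~\ref{fact:counter}, the sweep that switches on cell $j$ leaves the value $0$ on the cells $1,\ldots,j$. (For $j=1$ the value is $0$ by rule 1.) Switching on $j+1$ requires a sweep that announces full, hence at least $\tau(j)$ further launches. So $t\geq\tau(j)$, which contradicts the choice of $j$.

(2) Let $p$ be maximal such that $z,\ldots,z+p$ are covered. These cells remain covered. Suppose that $p<r$. If $z+p$ is a source, then $p$ increases at the next step. Otherwise consider the $m\leq r$ cells that follow the rightmost source in $[z,z+p]$. Lemma~\ref{lem:sweep} applies to them as long as neither $p$ nor the set of sources in $[z,z+r]$ changes. Within $3m(\tau(m)+m+1)$ steps they complete $\tau(m)$ sweeps. One of these announces full and increases $p$. There are at most $2r$ changes of the two kinds, and $\tau(r)\geq r$, which gives the bound.

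(3) Let $z$ be on at a time $t\in[s+L,s']$. Going back one step and one cell at a time, we reach a cell $z-k$ that is a source at time $t-k\geq s$. It remains a source. By induction on $i$, the cell $z-k+i$ remains covered from time $t-k+i$ until time $s'$.
\end{proof}

\section{The Repair Automaton}
\label{sec:automaton}

Fix a nearest-neighbour SFT $X$ that is patchable in time $S$. Fix also a \emph{slow} counter with functions $\tau,\rho,\Lambda$ and a \emph{fast} counter with functions $\tau',\rho',\Lambda'$, where $\tau\geq\tau'$. They will be chosen in Section~\ref{sec:finite}.

\paragraph{Global structure.}
A state consists of a \emph{main symbol} in $\Sigma$ and of the auxiliary components described below. Each auxiliary component has a rest value (unarmed, off, false or blank). We identify $\Sigma$ with the states whose auxiliary components are all at rest.

Violated edges emit rays. The slow rays span a growing box, in which a program looks for a valid filling. The fast rays delimit the region where this box may exist. Nothing is assumed about what the program does with corrupted data, because its proposals are checked before they are written.

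\paragraph{Commit component.}
A cell is \emph{unarmed}, or is \emph{armed} with a \emph{pending symbol} in $\Sigma$ and a status. Below we define a set $W$ of cells and a program that may \emph{propose} symbols. An unarmed cell of $W$ that proposes $a$ and has no armed neighbour becomes armed, with pending symbol $a$ and status \st{new}. A cell $z$ of status \st{new} is \emph{good} if:
\begin{itemize}
\item[(G1)] no edge at $z$ is violated, when armed cells are read through their pending symbols and unarmed cells through their main symbols;
\item[(G2)] for $i\neq j$, if $z+e_i$ and $z+e_j$ are armed, then so is $z+e_i+e_j$;
\item[(G3)] no unarmed neighbour of $z$ belongs to $W$.
\end{itemize}
An armed cell follows the first applicable rule of this list, if there is one.
\begin{enumerate}
\item With status \st{commit}, it copies its pending symbol to its main symbol and becomes unarmed. With status \st{abort}, it just becomes unarmed.
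\item If a neighbour has status \st{abort}, it takes status \st{abort}. Otherwise, if a neighbour has status \st{commit}, it takes status \st{commit}.
\item With status \st{new}, it takes status \st{wait} if it is good, and \st{abort} otherwise.
\item With status \st{wait}, it becomes \st{ready} if all its armed lower neighbours are \st{ready}.
\item With status \st{ready}, it takes status \st{commit} if it has no armed upper neighbour.
\end{enumerate}
Main symbols change in no other way. A \emph{defect} is an edge that is violated by the main symbols and has no endpoint of status \st{commit}. A \emph{seed} is an endpoint of a defect.

\paragraph{Ray components.}
For each of the $2d$ directions $\pm e_i$, every line in that direction carries a slow ray automaton whose sources are the seeds. The \emph{inner set} $I$ consists of the cells covered by one of these automata.

Let $O_0$ be the set of seeds. For $i=1,\ldots,d$, every line parallel to $e_i$ carries two fast ray automata, one in each direction, whose sources are the cells of $O_{i-1}$. Let $O_i$ be the set of cells that they cover. The \emph{outer set} is $O=O_d$.

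\paragraph{Frame component.}
For each $u\in\{-1,1\}^d$ a cell has a \emph{shadow} bit $H_u$, updated by
\[H_u(z,t+1)\iff z\in O(t)\ \text{ and }\ \bigl(z\in I(t)\text{ or }H_u(z-u_ie_i,t)\text{ for some }i\bigr).\]
One more bit records membership in the \emph{frame} $W$. We put $z$ in $W(t+1)$ if, for every $i$ and every sign $\eta$, some $u$ with $u_i=\eta$ satisfies $H_u(z,t)$. A \emph{top corner} is a cell of $W$ with no upper neighbour in $W$.

\paragraph{Program component.}
This component has an \emph{alarm} bit, a \emph{wipe} bit and a program state. They are at rest outside $W$. For $z\in W(t+1)$:
\begin{itemize}
\item $z$ has the alarm at time $t+1$ if $z\notin W(t)$, or if a lower neighbour has the alarm at time $t$;
\item $z$ is wiped at time $t+1$ if, at time $t$, it is a top corner with the alarm or has a wiped upper neighbour;
\item if $z$ is wiped at time $t$ or $t+1$, its program state at time $t+1$ is the start state if $z$ is a top corner at time $t$, and blank otherwise. In all other cases it applies the rule of the program.
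\end{itemize}
The rule of the program reads the program states of the cell and its neighbours, and the main symbols and frame bits within distance $1$. We only need to specify its \emph{fresh run}. This takes place in a fixed box $W=B$, from the start state at the top corner and blank states elsewhere.

Its first step changes only the top corner, and a blank cell with blank neighbours stays blank. It uses a path snaking through $B$ as a Turing tape, and runs the patching algorithm on the main symbols around $B$. It stores the output in the cells and waits at least $(d+7)|B|$ steps. Finally it runs a firing squad \cite{balzer} along the path, so that all cells of $B$ propose their symbols at the same step. It makes no earlier proposal.

\medskip
This defines the CA $F$. In the rest of the section we consider the orbit of a $U$-perturbation of $x\in X$. A cell is \emph{stale} as long as it has been armed without interruption since time $0$. A \emph{batch} is a connected component of the set of cells that become armed at one given time $t\geq1$. Arming requires that no neighbour be armed. So while a cell of a batch is armed, its armed neighbours belong to the same batch.

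\begin{lemma}
\label{lem:commit}
\begin{enumerate}
\item Each cell of a connected component of $m$ armed cells is disarmed within $2m+3$ steps.
\item If some cell of a batch takes status \st{commit}, then all its cells are good and all take status \st{commit}, neighbours doing so within one step of each other. This happens in every finite batch whose cells are all good.
\item An edge that has no stale endpoint and is not a defect at time $t$ is not a defect at time $t+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) No cell can join the component. As long as neither \st{commit} nor \st{abort} occurs, the cells become \st{ready} in the order of their longest descending paths, and all are \st{ready} after $m+1$ steps. A cell with no armed upper neighbour then commits. Once \st{commit} or \st{abort} occurs, rule 2 carries one of them to every cell within $m$ steps.

(2) Let $K$ be the batch and $r$ a first cell of $K$ to commit, necessarily by rule 5. Until then, a cell of $K$ can only be disarmed through \st{abort}, which makes its armed neighbours abort. Hence $r$ has no upper neighbour in $K$. For the same reason, whenever a cell of $K$ became \st{ready}, all its lower neighbours in $K$ were \st{ready}. Let $D$ be the set of cells reached from $r$ by descending paths in $K$. All cells of $D$ have been \st{ready}, so they are good.

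We claim that every upper neighbour $z+e_i\in K$ of a cell $z\in D$ lies in $D$. We use induction on $\|r-z\|_1$, the case $z=r$ being empty. Choose $j$ with $z+e_j\in D$. If $j=i$ we are done. Otherwise (G2) gives $z+e_i+e_j\in K$. This cell is in $D$ by induction, hence so is $z+e_i$.

Thus $D=K$, all cells of $K$ are good, and \st{abort} never occurs in $K$. Rule 2 then propagates \st{commit}. The last assertion follows from (1), since a batch of good cells never aborts.

(3) If no endpoint has status \st{commit} at time $t$, the edge is not violated and its symbols do not change. Otherwise let $z$ be such an endpoint, $K$ its batch, and $z'$ the other endpoint. If $z'\notin K$, then $z'$ has been unarmed ever since $z$ was armed, and has kept its main symbol. By (G1) the edge is not violated at time $t+1$. If $z'\in K$, then by (2), at time $t+1$ either $z'$ has status \st{commit} or both pending symbols have been written. In the latter case (G1) applies again.
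\end{proof}

\begin{lemma}
\label{lem:spread}
Every defect has an endpoint in $U$, and $I(t)\subseteq U^{+(1+\rho(t))}$. The CA $F$ fixes every point of $X$ and has spread $1+\rho'(t)$.
\end{lemma}
\begin{proof}
An edge with no endpoint in $U$ is not a defect at time $0$ and has no stale endpoint. By Lemma~\ref{lem:commit}(3) it is never a defect. So all seeds lie in $U^{+1}$. Lemma~\ref{lem:ray}(1) gives the bound on $I$. Applied to the directions $e_1,\ldots,e_d$ in turn, it gives $O(t)\subseteq U^{+(1+\rho'(t))}$, and $\rho\leq\rho'$.

Outside $U$, a shadow appears only in a cell of $O$, and a cell enters $W$ only after carrying a shadow. The program component is at rest outside $W$. Only cells of $W$ become armed, and only armed cells change their main symbol. This proves the bound on the spread. The case $U=\emptyset$ shows that $x$ is fixed.
\end{proof}

Let $B(t)$ be the smallest box that contains $I(t)$.

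\begin{lemma}
\label{lem:frame}
Suppose that $U$ is a cube.
\begin{enumerate}
\item $W(t)\subseteq U^{+(1+\rho(t))}$ for all $t$.
\item Suppose that $I$ and $O$ are non-decreasing on $[s,s']$ and stay in a cube of side $L$, and let $\lambda=dL+2$. On $[s+\lambda,s']$, the set $W$ is non-decreasing and $W(t)\subseteq B(t)$. If $B(t')\subseteq O(t')$ for some $t'\geq s$, then $B(t')\subseteq W(t)$ for all $t\in[t'+\lambda,s']$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a path \emph{$u$-directed} if its steps are of the form $u_ie_i$. Unrolling the rule, $H_u(z,t)$ holds if and only if some $u$-directed path leads to $z$, one step per time unit, through cells of $O$, from a cell of $I$ or from a shadow present at time $0$. If $z\in W$, there are such paths with $u_i=1$ and with $u_i=-1$, for each $i$. So $z$ lies in the smallest box containing their starting points. With Lemma~\ref{lem:spread} this proves (1).

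In (2), the paths have fewer than $dL$ steps. So from time $s+\lambda$ on, $W$ is a monotone function of values of $I$ and $O$ taken after time $s$. This gives the first two assertions. Finally, let $z\in B(t')$, and fix $i$ and $\eta$. Some $p\in I(t')$ satisfies $\eta(z_i-p_i)\geq0$. There is a $u$-directed path from $p$ to $z$ with $u_i=\eta$, and it lies in $B(t')\subseteq O(t')$.
\end{proof}

\begin{lemma}
\label{lem:program}
There is a non-decreasing function $S^*$, which exceeds $S$ by at most a polynomial factor, with the following property. Let $B$ be a box of largest side $\ell$, with $W(t_0-1)\subsetneq B$. Suppose that throughout $[t_0,t_0+S^*(\ell)]$ we have $W=B$, all armed cells lie in $B$, and the main symbols agree with $x$ outside $B$. Then during this period $B$ becomes a batch and commits.
\end{lemma}
\begin{proof}
Some cell gets the alarm at time $t_0$, and no alarm is created afterwards. Alarms move upwards. So there is a last time $t_1\in[t_0,t_0+d\ell]$ at which the top corner has the alarm.

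A cell at $\ell^1$-distance $j$ from the top corner is wiped at time $t_1+1+j$. It is not wiped later, since tracing the wipe bit back would give an alarm at the top corner after $t_1$. If $j\geq1$, its program state is therefore blank at times $t_1+1+j$ and $t_1+2+j$, and then follows the rule of the program. In a fresh run started at time $t_1+2$, this cell is also blank at these two times. By induction on time, the actual states coincide with those of the fresh run from time $t_1+1+j$ on for $j\geq1$, and from time $t_1+2$ on at the corner.

The patching algorithm succeeds, because the symbols around $B$ are those of $x$. All spurious proposals have ceased by time $t_1+1+d\ell$. By Lemma~\ref{lem:commit}(1), the cells armed because of them, or earlier, are disarmed before the waiting period ends. All cells of $B$ are then armed at once. They satisfy (G1) because the filling is valid, (G2) because $B$ is a box, and (G3) because $W=B$. We conclude by Lemma~\ref{lem:commit}(2).
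\end{proof}

\section{Finite Perturbations}
\label{sec:finite}

\begin{theorem}
\label{thm:finite}
Let $X$ be a nearest-neighbour SFT on $\Z^d$.
\begin{enumerate}
\item If $X$ is patchable in time $2^{O(\ell)}$, then some CA stabilises $X$ in time $2^{O(n)}$ with spread $O(\log(t+2))$.
\item If $X$ is patchable in polynomial time, then some CA stabilises $X$ in polynomial time.
\end{enumerate}
\end{theorem}
\begin{proof}
In case (1), take $\tau'(m)=2^m$ and $\tau(m)=b^m$. In case (2), take $\tau'(m)=(m+1)^{41d}$ and $\tau(m)=(m+1)^c$. We have $\rho(t)\leq1+\log_bt$ in the first case and $\rho(t)\leq t^{1/c}$ in the second. Hence, if $b$ or $c$ is large enough, then for all large $t$,
\begin{equation}
\label{eq:scales}
\Lambda(2\rho(t))\leq t^3
\qquad\text{and}\qquad
\rho'(t)^d,\ \ \Lambda'(2\rho(t)),\ \ S^*(3\rho(t))\ \leq\ t^{1/40}.
\end{equation}
The claim on the spread follows from Lemma~\ref{lem:spread}.

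Let $U$ be a cube of side $n$ and consider a $U$-perturbation of $x\in X$. Put $v=\max(v_0,\tau(n+2))$, where $v_0$ is a large constant, so that $\rho(v)\geq n+3$. We show that the orbit is in $X$ at time $T=v^{20}$. This proves both statements.

Until time $T$, all activity takes place in a cube of side $L=n+2+2\rho'(T)\leq3\rho'(T)$. Call a quantity \emph{short} if it is $O(v^{1/2})$. By \eqref{eq:scales}, $L^d$, $\Lambda'(2\rho(T))$ and $S^*(3\rho(T))$ are short. By Lemma~\ref{lem:commit}(1), so is the time for which a cell stays armed. We take $v_0$ large enough for each of the finitely many short quantities below to be less than $v$.

\emph{Step 1: a period without change.}
No cell is stale after time $v$. From then on the set of defects can only decrease, by Lemma~\ref{lem:commit}(3), and it has at most $2dn^d<v$ elements. So it is constant on an interval $[s,s+2v^3]$ with $v\leq s\leq v^5$. If it is empty there, go to Step 4. Otherwise let $s'\leq T$ be maximal such that it is constant on $[s,s']$, and fix a seed $p\in U^{+1}$.

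Apply Lemma~\ref{lem:ray}(2,3) to the directions $e_1,\ldots,e_d$ in turn. After a short delay, $I$ and $O$ are non-decreasing and $O$ contains the cube of radius $2\rho(T)$ around $p$. This cube contains $U^{+(1+\rho(T))}$, hence all the boxes $B(t)$. Lemma~\ref{lem:frame}(2) then shows that on $[s+v,s']$:
\begin{equation}
\label{eq:frame}
\text{$W$ and $B$ are non-decreasing, and }\ B(t-\lambda)\subseteq W(t)\subseteq B(t),
\end{equation}
where $\lambda=dL+2$ is short. Lemma~\ref{lem:ray}(2), applied to the slow rays, gives in addition
\begin{equation}
\label{eq:grow}
\{p\}^{+r}\subseteq B(t)\qquad\text{for }s+\Lambda(r)\leq t\leq s'.
\end{equation}
Taking $r=2\rho(v)$, we get $U^{+1}\subseteq W$ throughout $[s+v^3+v,s']$.

\emph{Step 2: the next change removes all defects.}
Suppose that $s'<T$. A defect can only disappear when one of its endpoints takes status \st{commit}. So some batch $K$ that meets $U^{+1}$ is committing at time $s'+1$. Since $s'\geq s+2v^3$ and cells stay armed for a short time, $K$ was armed at a time when $U^{+1}\subseteq W$. Its cells are good by Lemma~\ref{lem:commit}(2), and $U^{+1}$ is connected, so (G3) gives $U^{+1}\subseteq K$. All defects are edges inside $U^{+1}$. After a further short delay all of $K$ has been written, and no defect is left.

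\emph{Step 3: this change occurs before time $2v^{19}$.}
Suppose that $s'\geq2v^{19}$, and put $B^*=U^{+(2+\rho(v^6))}$. By Lemma~\ref{lem:spread}, $B(v^6)$ does not contain $B^*$. By \eqref{eq:grow} with $r=2\rho(v^6)$ and by \eqref{eq:scales}, $B(v^{19})$ does. So $B$ changes, at some time in $(v^6,v^{19}]$, into a box that contains $B^*$.

On $[s+v,s']$ the box $B$ changes at most $dL<v$ times. Hence there is a time $t\in(v^6,v^{19}+v^2]$ at which it changes into a box $\widehat B\supseteq B^*$ and then stays constant for $v$ steps. The sides of $\widehat B$ are at most $n+2+2\rho(T)\leq3\rho(T)$.

Every cell that has been armed up to time $t+v$ lies in $\widehat B$. For cells armed by time $v^6$ this follows from Lemma~\ref{lem:frame}(1), and for the later ones from \eqref{eq:frame}. So the main symbols agree with $x$ outside $\widehat B$. By \eqref{eq:frame}, $W$ first becomes equal to $\widehat B$ at a time in $[t,t+\lambda]$, and remains so until $t+v$. Lemma~\ref{lem:program} shows that $\widehat B$ commits before time $t+v$. This removes the defects, which contradicts $s'\geq2v^{19}$.

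\emph{Step 4: return to rest.}
From time $2v^{19}+v$ on there is no defect, hence no seed. By Lemma~\ref{lem:ray}(3), all rays are off after a short delay. The shadows, the frame and the program component then come to rest, and the last armed cells are disarmed. No edge is violated any more, so the configuration belongs to $X$ before time $T$.
\end{proof}

\section{Random Noise}
\label{sec:noise}

The next theorem applies to any CA. It replaces the assumption of fast repair by a balance between the repair time and the spread.

\begin{theorem}
\label{thm:noise}
If a CA stabilises an SFT $X$ in time $2^{O(n)}$ with spread $O(\log(t+2))$, then it stabilises $X$ from noise.
\end{theorem}
\begin{proof}
Choose an integer $\kappa$ such that the CA $F$ stabilises $X$ in time $2^{\kappa n}$ with spread $\sigma(t)\leq\kappa\log_2(t+2)$. Let $R$ bound the radius of $F$ and the diameters of the forbidden patterns. For a large integer $A$ and $k\geq1$, put
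\[\alpha_k=A^k,\qquad\beta_k=A^{k+1}/4,\qquad T_k=2^{3\kappa\alpha_k},\qquad\gamma_k=\sum_{i=1}^k\sigma(T_i)\leq8\kappa^2A^k,\]
and $\gamma_0=0$. If $A$ is large enough, then for all $k\geq1$,
\begin{equation}
\label{eq:sep}
2\alpha_k+2\gamma_{k-1}+1\leq3\alpha_k,\qquad
\beta_k>3\alpha_k+2\gamma_k+2R,\qquad
2\sum_{i<k}\beta_i<\alpha_k.
\end{equation}

\emph{Islands.}
Let $E_0=E$ be an $\varepsilon$-noise. Call $z\in E_{k-1}$ \emph{isolated} if no point of $E_{k-1}$ lies at a distance in $(\alpha_k,\beta_k]$ from it. In that case $J=E_{k-1}\cap\{z\}^{+\alpha_k}$ is a \emph{$k$-island}. It has diameter at most $2\alpha_k$ and is at distance more than $\beta_k-\alpha_k$ from $E_{k-1}\setminus J$. In particular distinct $k$-islands are disjoint. Let $E_k$ be $E_{k-1}$ with all $k$-islands removed.

If $z\in E_k$, then $z$ and some point at a distance in $(\alpha_k,\beta_k]$ from it both belong to $E_{k-1}$. Iterating gives a binary tree with $2^k$ leaves in $E$. The leaves are distinct by the last inequality of \eqref{eq:sep}. The number $N_k$ of possible trees for a given $z$ satisfies $N_0=1$ and $N_k\leq(2\beta_k+1)^dN_{k-1}^2$. Hence $N_k\leq C_0^{2^k}$, where $\log C_0=\sum_{i\geq1}2^{-i}d\log(2\beta_i+1)$ is finite. Thus $\Pr(z\in E_k)\leq(C_0\varepsilon)^{2^k}$. For $\varepsilon$ small enough and a suitable constant $C$, it follows that
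\begin{equation}
\label{eq:sum}
\sum_{k\geq1}\Pr\bigl(z\in E_{k-1}^{+\gamma_k}\bigr)\leq\sum_{k\geq1}(2\gamma_k+1)^d(C_0\varepsilon)^{2^{k-1}}\leq C\varepsilon.
\end{equation}

\emph{Stages.}
Let $y_0$ be an $E$-perturbation of $x_0=x\in X$, and put $y_k=F^{T_k}(y_{k-1})$. We construct points $x_k\in X$ such that:
\begin{itemize}
\item[(a)] $y_k$ is an $E_k^{+\gamma_k}$-perturbation of $x_k$;
\item[(b)] outside $E_{k-1}^{+\gamma_k}$, the point $x_k$ and all the configurations $F^t(y_{k-1})$ with $0\leq t\leq T_k$ agree with $x_{k-1}$.
\end{itemize}
Assume (a) for $k-1$. Split $E_{k-1}$ into \emph{pieces}: the $k$-islands and the set $E_k$. For a piece $J$, let $y^J$ be equal to $y_{k-1}$ on $J^{+\gamma_{k-1}}$ and to $x_{k-1}$ elsewhere. For $T_k$ steps, the orbit of $y^J$ agrees with $x_{k-1}$ outside $J^{+\gamma_k}$.

By \eqref{eq:sep}, the sets $J^{+\gamma_k}$ are at distance more than $2R$ from each other, so the local rule never reads two of them at once. By induction on $t\leq T_k$, the configuration $F^t(y_{k-1})$ equals $F^t(y^J)$ on each $J^{+\gamma_k}$, and $x_{k-1}$ elsewhere.

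If $J$ is an island, then $J^{+\gamma_{k-1}}$ fits in a cube of side $3\alpha_k$, so $F^{T_k}(y^J)\in X$. Define $x_k$ as $F^{T_k}(y^J)$ on $J^{+\gamma_k}$ for each island $J$, and as $x_{k-1}$ elsewhere. A forbidden pattern could meet at most one of these sets, so $x_k\in X$. Properties (a) and (b) follow.

\emph{Convergence.}
By \eqref{eq:sum} and the Borel--Cantelli lemma, almost surely every cell lies in $E_{k-1}^{+\gamma_k}$ for only finitely many $k$. By (b), the sequence $(x_k)$ and the orbit of $y_0$ then converge to the same configuration. It belongs to $X$ because $X$ is closed. With probability at least $1-C\varepsilon$, a given cell $z$ lies in none of these sets, and then it keeps the state $x_z$ forever. All these events depend on $E$ only.
\end{proof}

\begin{corollary}
\label{cor:plane}
For every SFT $X$ on $\Z^2$ there is a CA that stabilises $X$ in time $2^{O(n)}$ and stabilises $X$ from noise.
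\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:finite}(1) to the recoding of Lemma~\ref{lem:recode}, using Example~\ref{ex:plane}. Then apply Lemma~\ref{lem:recode} and Theorem~\ref{thm:noise}.
\end{proof}

\begin{corollary}
\label{cor:colour}
For every $d\geq2$, the proper $3$-colourings of $\Z^d$ are stabilised in polynomial time by some CA, and are stabilised from noise by some CA.
\end{corollary}
\begin{proof}
By Example~\ref{ex:colour}, both parts of Theorem~\ref{thm:finite} apply. Use the first one in Theorem~\ref{thm:noise}.
\end{proof}

\section{Recap of results}
\label{sec:recap}

Each entry of the table states the existence of a CA with the given property. The last two rows concern nearest-neighbour SFTs in any dimension $d\geq2$.

\begin{center}
\begin{tabular}{r|c|c}
 & Finite perturbations & Random noise\\
\hline
Any SFT on $\Z^2$ & time $2^{O(n)}$ (Cor.~\ref{cor:plane}) & yes (Cor.~\ref{cor:plane})\\
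$3$-colourings of $\Z^d$ & time $n^{O(1)}$ (Cor.~\ref{cor:colour}) & yes (Cor.~\ref{cor:colour})\\
Patchable in time $2^{O(\ell)}$ & time $2^{O(n)}$ (Thm.~\ref{thm:finite}) & yes (Thm.~\ref{thm:noise})\\
Patchable in time $\ell^{O(1)}$ & time $n^{O(1)}$ (Thm.~\ref{thm:finite}) & yes (Thm.~\ref{thm:noise})
\end{tabular}
\end{center}

Our automata use extra symbols, and we have not tried to optimise the degree of the polynomials. In the second and fourth rows, the two entries are obtained with different counters. We do not treat arbitrary SFTs in dimension $d\geq3$. There the search of Example~\ref{ex:plane} takes time $2^{O(\ell^{d-1})}$, while a ray of length $\ell$ can only count up to $2^{O(\ell)}$. Whether every such SFT can be stabilised from noise remains open.

\begin{thebibliography}{10}

\bibitem{balzer}
R.~Balzer.
An 8-state minimal time solution to the firing squad synchronization problem.
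\emph{Information and Control} 10 (1967), 22--42.

\bibitem{BH}
S.~Bravyi and J.~Haah.
Quantum self-correction in the 3D cubic code model.
\emph{Physical Review Letters} 111 (2013), 200501.

\bibitem{BDPV}
A.~Bui, A.~K. Datta, F.~Petit and V.~Villain.
Snap-stabilization and PIF in tree networks.
\emph{Distributed Computing} 20 (2007), 3--19.

\bibitem{dijkstra}
E.~W. Dijkstra.
Self-stabilizing systems in spite of distributed control.
\emph{Communications of the ACM} 17 (1974), 643--644.

\bibitem{DRS}
B.~Durand, A.~Romashchenko and A.~Shen.
Fixed-point tile sets and their applications.
\emph{Journal of Computer and System Sciences} 78 (2012), 731--764.

\bibitem{FMT}
N.~Fat\`es, I.~Marcovici and S.~Taati.
Self-stabilisation of cellular automata on tilings.
\emph{Fundamenta Informaticae} 185 (2022), 27--82.

\bibitem{gacs}
P.~G\'acs.
Reliable cellular automata with self-organization.
\emph{Journal of Statistical Physics} 103 (2001), 45--267.

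\bibitem{gray}
J.~Gray.
Notes on data base operating systems.
In \emph{Operating Systems: An Advanced Course}, LNCS 60, Springer, 1978, 393--481.

\bibitem{OT}
N.~Ollinger and G.~Theyssier.
Freezing, bounded-change and convergent cellular automata.
\emph{Discrete Mathematics and Theoretical Computer Science} 24(1) (2022). arXiv:1908.06751.

\bibitem{toom}
A.~Toom.
Stable and attractive trajectories in multicomponent systems.
In \emph{Multicomponent Random Systems}, Dekker, 1980, 549--575.

\end{thebibliography}

\end{document}
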